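# A short proof of the Melczer–Wilson asymptotics for walks in an orthant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melczer and Wilson found the asymptotic number of weighted short-step walks in $\mathbb N^d$ whose steps are symmetric in all coordinates but one and have nonzero drift. Their proof uses the kernel method and analytic combinatorics in several variables. We give a short elementary proof of the full theorem, including the explicit constants, the periodic case and the relative error $O(1/n)$. The ballot theorem removes the orthant constraint exactly, and a second-moment computation reduces the problem to an unconstrained walk on $\mathbb Z$. The same argument gives the zero-drift theorem of Kroitor and Melczer, with an explicit second term.

## 1. Introduction

### The theorem

Let $\mathcal S\subset\{-1,0,1\}^d\setminus\{0\}$ be a set of steps with real weights $w_x>0$. Throughout we assume:

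* $\mathcal S$ and its weights are unchanged when the sign of any one of the first $d-1$ coordinates is reversed;
* each of the $d$ coordinates takes both values $1$ and $-1$ on $\mathcal S$.

The weight of a walk is the product of the weights of its steps. Let $s_n$ be the total weight of the $n$-step walks that start at the origin and stay in $\mathbb N^d$.

Let $a,q,b$ be the total weights of the steps with last coordinate $-1,0,1$ respectively, so that the drift is $b-a$. Put
$$
S(t)=\frac at+q+bt,\qquad b_j(t)=\sum_{x\in\mathcal S:\;x_j=1}w_x\,t^{x_d}\quad(1\le j\le d).
$$
In particular $b_d(t)=bt$. In the notation of [MW], $a=A(\mathbf 1)$, $q=Q(\mathbf 1)$, $b=B(\mathbf 1)$, $S(t)=S(\mathbf 1,t)$, and $b_j(t)=b_j(\mathbf 1,t)$ for $j<d$. All implied constants below depend only on the weighted step set.

**Theorem 1** (Melczer and Wilson [MW, Theorems 2.1 and 2.3]).

(i) *If $b>a$, then*
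$$
s_n=\Big(1-\frac ab\Big)\frac{(S(1)/\pi)^{(d-1)/2}}{\sqrt{b_1(1)\cdots b_{d-1}(1)}}\;S(1)^n\,n^{-(d-1)/2}\,\big(1+O(1/n)\big).
$$

(ii) *If $b<a$, put $\rho=\sqrt{a/b}$ and*
$$
C_t=\frac{t\,S(t)}{2\pi^{d/2}\,a\,(1-1/t)^2}\sqrt{\frac{S(t)^d}{b_1(t)\cdots b_d(t)}}.
$$
*Then*
$$
s_n=n^{-d/2-1}\big(1+O(1/n)\big)\cdot
\begin{cases}
C_\rho\,S(\rho)^n&\text{if }q>0,\\[1mm]
C_\rho\,S(\rho)^n+C_{-\rho}\,S(-\rho)^n&\text{if }q=0.
\end{cases}
$$

### Previous work

Melczer and Mishna [MM] treated steps that are symmetric in every coordinate. The only proof I know of Theorem 1 in full generality is that of [MW], reviewed in [KM]. It has four stages:

1. An orbit-sum argument in a ring of iterated Laurent series writes $\sum s_nt^n$ as the diagonal of a rational function in $d+1$ variables.
2. The contributing singularities of this function are classified.
3. For positive drift, the Pemantle–Wilson theorem on transverse multiple points is applied.
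4. For negative drift, the leading saddle-point coefficient vanishes. The next one is computed from a general higher-order expansion, in an appendix of derivative calculations.

Related multivariate methods were used by Mishna and Simon [MS] for central weightings of fully symmetric step sets, and by Kroitor and Melczer [KM] for the zero-drift case left open in [MW].

The probabilistic theory of walks in cones [DW, Du, GR] needs no symmetry, but does not supply these explicit constants and error terms. The closest result is that of Nguyen and Wachtel [NW] on quadrant walks with drift along a positive axis. It gives the leading asymptotics in (i) for $d=2$, with a constant expressed through a harmonic function and no error rate.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It uses none of the four stages above, and its only integral is over one real variable. Two textbook facts are quoted without proof. One is Stirling's formula. The other is Hoeffding's inequality [H]: a sum $V$ of $n$ independent random variables with values in $[-1,1]$ satisfies
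$$
\mathbb P(|V-\mathbb EV|\ge t)\le 2e^{-t^2/(2n)}\qquad(t>0).
$$

A few more lines, in Section 5, give the following.

**Theorem 2.** *Suppose $a=b$, and let $\delta=\sum_{j<d}b_j'(1)/b_j(1)$. Then*
$$
s_n=\frac{(S(1)/\pi)^{d/2}}{\sqrt{b_1(1)\cdots b_d(1)}}\;S(1)^n\,n^{-d/2}\left(1-\frac\delta4\sqrt{\frac{\pi S(1)}{bn}}+O(1/n)\right).
$$

The leading term is the main theorem of [KM]. That paper computes the second term for one model and announces a general method. I have not seen the closed formula above elsewhere. For fully symmetric steps $\delta=0$, and we recover the theorem of [MM] with its error term.

The ingredients are classical. They are the ballot theorem [F, Chapter III], the delta method of statistics, the Fourier proof of the local limit theorem, and Cramér's change of measure, which is used for cones in [DW, Du, GR]. Separating the times at which a coordinate moves from the signs of its moves is in the spirit of the Hadamard decompositions of [BBKM].

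## 2. Removing the constraint

Put $r=\max(1,\sqrt{a/b})$ and $\lambda=S(r)$. Let $X_1,X_2,\dots$ be independent random steps with
$$
\mathbb P(X_i=x)=w_x\,r^{x_d}/\lambda .
$$
Write $\eta_i=X_{i,d}$ for the last coordinate of $X_i$, and set
$$
Y_n=\eta_1+\dots+\eta_n,\qquad p_j=\mathbb P(X_{1,j}=1)=\frac{b_j(r)}\lambda>0,\qquad p=p_d=\frac{br}{\lambda}.
$$
If $a\ge b$, then $a/r=br$, so $\eta_i$ takes each of the values $\pm1$ with probability $p$. In that case $p\le\frac12$, with equality exactly when $q=0$.

Define
$$
T_j=\{x:x_j\ne0\}\quad(j<d),\qquad T_d=\{x:x_d=1\},\qquad N_j=\#\{i\le n:X_i\in T_j\}.
$$
Finally, let $u(m)=2^{-m}\binom m{\lceil m/2\rceil}$. By Stirling's formula,
$$
u(m)=\sqrt{\frac2{\pi m}}\,\big(1+O(1/m)\big)\qquad(m\ge1).\tag{1}
$$

**Lemma 3.** *Let $\varphi(k)=r^{-k}\max(k+1,0)$. Then*
$$
s_n=\lambda^n\,\mathbb E[WF],\qquad\text{where}\quad W=\varphi(Y_n),\quad F=\frac{u(N_1)\cdots u(N_{d-1})}{N_d+1}.
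$$

*Proof.* Call a word in $\pm1$ *good* if all its partial sums are nonnegative. Consider words of length $m$ with $U$ letters $+1$ and $D$ letters $-1$. If $U<D$, none is good. If $U\ge D$, reversing the signs up to the first visit to $-1$ maps the bad words bijectively onto the words of length $m$ with $U+1$ letters $+1$. So there are $\binom mU-\binom m{U+1}$ good words. This gives two facts.

* (A) For given $U$ and $D$, the proportion of good words is $\max(U-D+1,0)/(U+1)$.
* (B) Among all $2^m$ words, the proportion of good words is $u(m)$, because the sum over $U\ge m/2$ telescopes.

Let $H_j$ be the event that the $j$th coordinate of the random walk stays nonnegative up to time $n$. The weight of a walk is $\lambda^nr^{-Y_n}$ times its probability, so
$$
s_n=\lambda^n\,\mathbb E\big[r^{-Y_n}\mathbf 1_{H_1}\cdots\mathbf 1_{H_d}\big].
$$

First condition on all the $\eta_i$ and on all the $|X_{i,j}|$ with $j<d$. This fixes $Y_n$, $\mathbf 1_{H_d}$ and every $N_j$. By the symmetry assumption, the signs of the nonzero $X_{i,j}$ with $j<d$ are conditionally independent and fair. Hence (B) gives
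$$
s_n=\lambda^n\,\mathbb E\big[r^{-Y_n}u(N_1)\cdots u(N_{d-1})\,\mathbf 1_{H_d}\big].
$$

In this new expectation, condition instead on the multiset $\{X_1,\dots,X_n\}$. This fixes $Y_n$ and every $N_j$, and leaves the order of the steps uniformly random. The nonzero $\eta_i$ therefore form a uniformly random word with $U=N_d$ and $U-D=Y_n$. By (A), the conditional probability of $H_d$ is $\max(Y_n+1,0)/(N_d+1)$. ∎

## 3. Replacing the counts by their means

Each $N_j$ is binomial with mean $\mu_jn$, where $\mu_j=2p_j$ for $j<d$ and $\mu_d=p$. In view of (1), the typical value of $F$ is
$$
K_n=\frac1{pn}\prod_{j<d}\frac1{\sqrt{\pi p_jn}}.
$$
The next lemma says that we may replace $F$ by $K_n$ as soon as two steps of the walk have little influence on the mean of $W$. Define
$$
g_n(y)=\mathbb E\,\varphi(y+Y_{n-2}),\qquad\text{so that}\qquad \mathbb E[W\mid X_1,X_2]=g_n(Y_2).
$$

**Lemma 4.** *Let $M_n\ge c\,n^{-1/2}$ for some constant $c>0$. Suppose that $g_n(y)=M_n(1+O(1/n))$ for each possible value $y$ of $Y_2$. Then*
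$$
s_n=\lambda^nK_nM_n\big(1+O(1/n)\big).
$$

*Proof.* Write $N_j=\mu_jn(1+Z_j)$. Then
$$
Z_j=\frac1n\sum_{i=1}^n\xi_j(X_i),\qquad \xi_j=\frac{\mathbf 1_{T_j}}{\mu_j}-1,
$$
and each $\xi_j(X_i)$ is bounded and has mean zero. Put $\alpha_j=\frac12$ for $j<d$ and $\alpha_d=1$. On the event that all $|Z_j|\le\frac12$, formula (1) and Taylor's theorem give
$$
\frac F{K_n}=\big(1+O(1/n)\big)\prod_{j=1}^d(1+Z_j)^{-\alpha_j}
=1-\sum_j\alpha_jZ_j+O\Big(\frac1n+\sum_jZ_j^2\Big).
$$
The complementary event has exponentially small probability by Hoeffding's inequality. Moreover $W$, $F/K_n$ and $Z_j$ are always bounded by a polynomial in $n$, since $0\le W\le n+1$ and $0\le F\le1$. Multiply by $W$, take expectations and use Lemma 3. For some $\gamma>0$ we obtain
$$
\frac{s_n}{\lambda^nK_n}=\mathbb EW-\sum_j\alpha_j\mathbb E[WZ_j]+O\Big(\frac{\mathbb EW}n+\sum_j\mathbb E[WZ_j^2]+e^{-\gamma n}\Big).\tag{2}
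$$

Now $W$ is a symmetric function of $X_1,\dots,X_n$. Expanding $Z_j$ and $Z_j^2$, and then conditioning on $X_1,X_2$, gives
$$
\begin{aligned}
\mathbb EW&=\mathbb E\,g_n(Y_2),\\
\mathbb E[WZ_j]&=\mathbb E\big[g_n(Y_2)\,\xi_j(X_1)\big],\\
\mathbb E[WZ_j^2]&=\tfrac1n\,\mathbb E\big[g_n(Y_2)\,\xi_j(X_1)^2\big]+\tfrac{n-1}n\,\mathbb E\big[g_n(Y_2)\,\xi_j(X_1)\xi_j(X_2)\big].
\end{aligned}\tag{3}
$$
Neither (2) nor (3) uses the hypothesis of the lemma.

Substitute $g_n(Y_2)=M_n+O(M_n/n)$ into (3). Both $\xi_j(X_1)$ and $\xi_j(X_1)\xi_j(X_2)$ have mean zero, so
$$
\mathbb EW=M_n+O(M_n/n),\qquad \mathbb E[WZ_j]=O(M_n/n),\qquad \mathbb E[WZ_j^2]=O(M_n/n).
$$
Since also $e^{-\gamma n}=O(M_n/n)$, the lemma follows from (2). ∎

## 4. Proof of Theorem 1

It remains to estimate $g_n(y)$ for $|y|\le2$. This involves only the unconstrained one-dimensional walk $Y$.

### Positive drift

Here $r=1$, $\lambda=S(1)$ and $v:=\mathbb E\eta_1=(b-a)/\lambda>0$. We have $\varphi(k)=k+1$ for $k\ge0$. The variable $y+Y_{n-2}$ has absolute value at most $n$, and by Hoeffding's inequality it is negative with exponentially small probability. Hence $g_n(y)=vn+O(1)$.

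Lemma 4 with $M_n=vn$ gives
$$
s_n=\lambda^n\,\frac vp\,\prod_{j<d}\frac1{\sqrt{\pi p_jn}}\;\big(1+O(1/n)\big).
$$
Since $v/p=1-a/b$ and $p_j=b_j(1)/S(1)$, this is (i).

### Negative drift

We use a standard local estimate, and include its proof. Put $\varepsilon=1$ if $q=0$, and $\varepsilon=0$ otherwise.

**Lemma 5.** *If $a\ge b$, then uniformly in $k\in\mathbb Z$ and $m\ge2$,*
$$
\mathbb P(Y_m=k)=\frac{1+\varepsilon(-1)^{m+k}}{\sqrt{4\pi pm}}+O\Big(\frac{1+k^2}{m^{3/2}}\Big).
$$

*Proof.* The characteristic function of $\eta_1$ is $\psi(\theta)=1-2p(1-\cos\theta)$, so
$$
\mathbb P(Y_m=k)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}\psi(\theta)^m\cos k\theta\,d\theta .
$$
For $|\theta|\le\pi/2$ we have $\theta^2/4\le1-\cos\theta\le1$. Thus $\psi(\theta)$ and $e^{-p\theta^2}$ both lie in $[0,e^{-p\theta^2/2}]$. They differ by $O(\theta^4)$, and $|1-\cos k\theta|\le k^2\theta^2/2$. Therefore
$$
\psi(\theta)^m\cos k\theta=e^{-mp\theta^2}+O\big((m\theta^4+k^2\theta^2)\,e^{-(m-1)p\theta^2/2}\big).
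$$
Integrating, we find that $[-\pi/2,\pi/2]$ contributes $(4\pi pm)^{-1/2}+O((1+k^2)m^{-3/2})$.

Now consider $[\pi/2,3\pi/2]$. If $q>0$, then $-1<1-4p\le\psi\le1-2p<1$ there, so its contribution is exponentially small. If $q=0$, then $\psi=\cos$, and the shift $\theta\mapsto\theta+\pi$ shows that its contribution is $(-1)^{m+k}$ times the first one. ∎

Let $a>b$, so that $r=\rho>1$ and $\lambda=S(\rho)$. Apply Lemma 5 to each term of
$$
g_n(y)=\sum_{k\ge0}(k+1)\rho^{-k}\,\mathbb P(Y_{n-2}=k-y).
$$
The errors sum to $O(n^{-3/2})$ because $\rho>1$. When $\varepsilon=1$, every possible value $y$ of $Y_2$ is even. Using $\sum_{k\ge0}(k+1)z^k=(1-z)^{-2}$, we get $g_n(y)=M_n+O(n^{-3/2})$ for every possible $y$, where
$$
M_n=\frac1{\sqrt{4\pi pn}}\left[\frac1{(1-1/\rho)^2}+\frac{\varepsilon(-1)^n}{(1+1/\rho)^2}\right].
$$
The bracket is at least $(1-1/\rho)^{-2}-(1+1/\rho)^{-2}>0$. So Lemma 4 applies and gives
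$$
s_n=\frac{\lambda^n\,n^{-d/2-1}}{2\pi^{d/2}\,p\,\sqrt{p_1\cdots p_d}}\left[\frac1{(1-1/\rho)^2}+\frac{\varepsilon(-1)^n}{(1+1/\rho)^2}\right]\big(1+O(1/n)\big).\tag{4}
$$

Since $1/p=\rho S(\rho)/a$ and $p_j=b_j(\rho)/S(\rho)$, the first term of the bracket yields $C_\rho S(\rho)^nn^{-d/2-1}$.

If $q=0$, then $S(t)$ and all the $b_j(t)$ are odd functions of $t$. Replacing $\rho$ by $-\rho$ in $C_\rho$ then changes only the factor $(1-1/\rho)^{-2}$, and $S(-\rho)^n=(-1)^n\lambda^n$. So the second term yields $C_{-\rho}S(-\rho)^nn^{-d/2-1}$. This proves (ii) and completes the proof of Theorem 1. ∎

**Example.** For the unweighted steps $(0,1),(\pm1,-1)$ we have $\rho=\sqrt2$, $\lambda=2\sqrt2$, $p_1=\frac14$ and $p=\frac12$. The bracket in (4) equals $12$ for even $n$ and $8\sqrt2$ for odd $n$. The coefficient of $(2\sqrt2)^nn^{-2}$ is thus $24\sqrt2/\pi$ or $32/\pi$ respectively, as in [MW].

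## 5. Proof of Theorem 2

Let $a=b$, so that $r=1$, $\lambda=S(1)$ and $Y$ is symmetric. For $m=n-2$ and $|y|\le2$,
$$
g_n(y)=\mathbb E\big[Y_m\mathbf 1_{\{Y_m\ge-y\}}\big]+(y+1)\,\mathbb P(Y_m\ge-y).
$$
By symmetry and Lemma 5, $\mathbb P(Y_m\ge-y)=\frac12+O(n^{-1/2})$. By exchangeability of the steps and Lemma 5,
$$
\begin{aligned}
\mathbb E\big[Y_m\mathbf 1_{\{Y_m\ge-y\}}\big]&=m\,\mathbb E\big[\eta_m\mathbf 1_{\{Y_m\ge-y\}}\big]\\
&=mp\;\mathbb P\big(Y_{m-1}\in\{-y-1,-y\}\big)=\sqrt{pn/\pi}+O(n^{-1/2}).
\end{aligned}
$$
Here the two parity terms from Lemma 5 cancel. Thus, with $M_n=\sqrt{pn/\pi}$,
$$
g_n(Y_2)=M_n+\tfrac12(1+\eta_1+\eta_2)+O(n^{-1/2}).
$$

Insert this into (3). The product of $\xi_j(X_1)\xi_j(X_2)$ with any of $1,\eta_1,\eta_2$ has mean zero, so
$$
\begin{aligned}
\mathbb EW&=M_n+\tfrac12+O(n^{-1/2}),\\
\mathbb E[WZ_j]&=\tfrac12\,\mathbb E[\eta_1\mid X_1\in T_j]+O(n^{-1/2}),\\
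\mathbb E[WZ_j^2]&=O(n^{-1/2}).
\end{aligned}
$$
The conditional mean equals $1$ for $j=d$. For $j<d$ it equals $b_j'(1)/b_j(1)$, by symmetry in the $j$th coordinate. Hence (2) becomes
$$
\frac{s_n}{\lambda^nK_n}=M_n+\frac12-\frac12-\frac\delta4+O(n^{-1/2})=M_n\Big(1-\frac\delta{4M_n}+O(1/n)\Big).
$$
Since $K_nM_n=\prod_{j\le d}(\pi p_jn)^{-1/2}$ and $p_j=b_j(1)/S(1)$, this is Theorem 2. ∎

**Example.** Give the step $(0,1)$ weight $2$ and the steps $(\pm1,-1)$ weight $1$. Then $\delta=-1$, and Theorem 2 reads
$$
s_n=\frac{4^n}n\Big(\frac{2\sqrt2}\pi+\frac1{\sqrt{\pi n}}+O(1/n)\Big).
$$
This agrees with the expansion computed for this model in [KM].
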